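# Perfect fluids in torsion-free anti-de Sitter gauge gravity

Claude

*Autonomous unpublished manuscript*

The torsion-free perfect fluid solutions of the SO(2,3) Yang-Mills theory of gravity are determined without assuming a symmetry, an equation of state or a weak field. Wherever ρ+p ≠ 0, the spacetime is locally a Robertson-Walker universe filled with radiation and a constant vacuum energy. This holds for every de Sitter length and every cosmological constant. On a connected spacetime, ρ+p vanishes everywhere or nowhere. The torsion-free theory therefore has no fluid stars, whether static, rotating or collapsing, and no locally anisotropic or inhomogeneous fluid cosmologies. The proof also covers de Sitter gauge gravity, Stephenson-Yang gravity and the generic parity-even quadratic Poincaré gauge theory.

**Contents.** 1 Introduction. 2 Field Equations for Zero Torsion. 3 Geometry of a Fluid Solution. 4 Solutions. 5 Discussion. Appendices: A Type D Geometry, B Type I Geometry.

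## 1 Introduction

Gauge theories of gravity based on the de Sitter groups date from the 1970s [1]. Verwimp [2] studied the SO(2,3) theory with a Yang-Mills Lagrangian and solved its torsion-free equations for static spherical vacua and for Robertson-Walker (RW) metrics. In the RW case the only admissible perfect fluid is radiation, up to a cosmological term. The same restriction is known in the SO(1,4) theory, where it follows from the constancy of the trace of the matter tensor; see Huang, Zhang and Guo [3].

In vacuum the symmetry assumption can be dropped. Torsion-free vacua of quadratic gauge gravity are Einstein spaces, apart from three exceptional choices of the couplings [4,5,6]. Less is known with matter. Lu and Huang [7] studied static spherical sources in the weak field approximation.

The closest earlier result is that of Guilfoyle and Nolan [8, Theorem 4.2]: a solution of Yang's equation whose *Ricci tensor* has perfect fluid form, and is not proportional to the metric, is an RW spacetime. This does not settle the question in the gauge theory. There the matter tensor contains a product of the Weyl and Ricci tensors, so an anisotropic Ricci tensor could be compensated by Weyl curvature.

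In this work we prove that such a compensation never occurs. The RW geometry, which is a hypothesis in [2,3], follows from the field equations. In contrast with the vacuum theorem, there are no exceptional values of the de Sitter length or the cosmological constant.

Section 2 gives the field equations. In section 3 we show that the fluid forces the curvature to be diagonal, and we derive the resulting conditions on the spin connection. Diagonal frames of this kind were used by Derdzinski [9] for Riemannian metrics with harmonic curvature. Section 4 contains the local and global theorems. Petrov types D and I are excluded in the appendices. For type I we use the classical method, going back to Darboux, of examining an invariant algebraic curve at infinity.

## 2 Field Equations for Zero Torsion

### 2.1 Anti-de Sitter Theory

Let $(M,g)$ be a connected four-dimensional spacetime of signature $(-,+,+,+)$. Fields are smooth unless stated otherwise. For zero torsion and spinless matter, the equations of [2] are

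$$R_{ab}-\tfrac12Rg_{ab}+\Lambda g_{ab}=\kappa T_{ab}-\tfrac12l^2T^{(\Omega)}_{ab},\tag{2.1}$$

$$\nabla^dR_{abcd}=0,\tag{2.2}$$

where $T^{(\Omega)}_{ab}=R_{acde}R_b{}^{cde}-\frac14g_{ab}R_{cdef}R^{cdef}$. We leave $\Lambda$ arbitrary, so that both the bare value $-3/l^2$ and any renormalised value are included. The source is

$$T_{ab}=(\rho+p)u_au_b+p\,g_{ab},\qquad u^au_a=-1 .$$

Put $S_{ab}=R_{ab}-\frac14Rg_{ab}$, and let $C_{abcd}$ be the Weyl tensor. By the contracted Bianchi identities, (2.2) is equivalent to

$$R=\text{constant},\qquad \nabla_aS_{bc}=\nabla_bS_{ac}.\tag{2.3}$$

In four dimensions one has the standard identity $T^{(\Omega)}_{ab}=2C_{acbd}S^{cd}+\frac13RS_{ab}$. Thus (2.1) splits into its trace,

$$\kappa(\rho-3p)=R-4\Lambda,\tag{2.4}$$

and its trace-free part,

$$2\alpha S_{ab}+C_{acbd}S^{cd}=8w\left(u_au_b+\tfrac14g_{ab}\right).\tag{2.5}$$

Here

$$\alpha=\frac R{12}+\frac1{2l^2},\qquad w=\frac{\kappa(\rho+p)}{8l^2}.$$

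The classification will use only (2.3) and (2.5), with $\alpha$ an arbitrary real constant.

### 2.2 Other Gauge Field Lagrangians

The SO(1,4) theory is obtained by $l^2\to-l^2$. More generally, take any parity-even Lagrangian at most quadratic in curvature and torsion [6]. Let $c_W,c_S,c_R$ multiply the squares of the Weyl, trace-free symmetric Ricci and scalar parts of the curvature, so that the Yang-Mills Lagrangian has $c_W=c_S=c_R$.

At zero torsion, the Bianchi identity reduces the connection equation to

$$(c_W+c_S)\nabla^dC_{abcd}+\tfrac16(c_S+c_R)\,g_{c[a}\nabla_{b]}R=0 .$$

The two terms vanish separately, since the first is trace-free. The tensor $T^{(\Omega)}_{ab}$ is replaced by

$$(c_W+c_S)C_{acbd}S^{cd}+\tfrac16(c_S+c_R)RS_{ab}.$$

If $(c_W+c_S)(c_S+c_R)\neq0$, we again obtain (2.3) and (2.5), with $w$ a nonzero constant multiple of $\rho+p$. No Einstein term is needed, so the Stephenson-Yang theory [10] with a fluid source is included.

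## 3 Geometry of a Fluid Solution

In this section $w\ne0$.

### 3.1 The Vierbein

A symmetric tensor $Z$ acts on bivectors by

$$\hat Z(v\wedge v')=\tfrac12(Zv\wedge v'+v\wedge Zv').$$

The curvature operator is $\mathcal R=\mathcal C+\hat S+R/12$, where the Weyl operator $\mathcal C$ commutes with the Hodge star. We need two facts.

First, if $Z_{ab}=C_{acbd}S^{cd}$, then

$$\hat Z=\mathcal C\hat S+\hat S\mathcal C.\tag{3.1}$$

By linearity it suffices to check this when $S$ is diagonal in an orthonormal frame, with eigenvalues $s_a$. The right side then has components $\frac12(s_a+s_b+s_c+s_d)C^{ab}{}_{cd}$. These agree with the components of $\hat Z$ because $S$ and $C$ are trace-free.

Second, $\mathcal C$ commutes with $\hat S$. This is a known property of Codazzi tensors [11,8]. To see it, differentiate (2.3), which shows that the cyclic sum of $R(X,Y)SZ$ over vectors $X,Y,Z$ vanishes. Hence

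$$R(X,Y,SZ,W)+R(X,Y,Z,SW)$$

satisfies the first Bianchi identity. It is skew in each pair, so it is symmetric under exchange of the pairs. This says that $[\mathcal R,\hat S]=0$.

Equation (2.5) now reads

$$(\mathcal C+\alpha)\hat S=\hat S(\mathcal C+\alpha)=w\mathcal J,\tag{3.2}$$

where $\mathcal J=-1$ on $u\wedge u^\perp$ and $\mathcal J=+1$ on its orthogonal complement. Both factors are therefore invertible and commute with $\mathcal J$. The metric on $u\wedge u^\perp$ is definite, so $\mathcal C+\alpha$ can be diagonalised there.

We obtain an orthonormal frame $e_0=u,e_1,e_2,e_3$ in which the curvature two-form is

$$\Omega^{ab}=K_{ab}\,\theta^a\wedge\theta^b .$$

From here on there is no summation convention, and $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Let $x_i\neq0$ be the eigenvalue of $\mathcal C+\alpha$ on $e_0\wedge e_i$, and hence on $e_j\wedge e_k$. With the constant $\lambda=R/12-\alpha$,

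$$K_{0i}=\lambda+x_i-y_i,\qquad K_{jk}=\lambda+x_i+y_i,\tag{3.3}$$

$$x_iy_i=w,\qquad x_1+x_2+x_3=3\alpha.\tag{3.4}$$

The Ricci eigenvalues are

$$r_0=\tfrac14R-y_1-y_2-y_3,\qquad r_i=\tfrac14R-y_i+y_j+y_k .$$

The Petrov type is O, D or I according as the $x_i$ take one, two or three distinct values. On an open set of constant type, the frame can locally be chosen smooth.

### 3.2 The Spin Connection

Write $D_a$ for the derivative along $e_a$, and set

$$\epsilon_a=g(e_a,e_a),\qquad\Gamma_{abc}=g(\nabla_{e_a}e_b,e_c),\qquad h_{ab}=\epsilon_b\Gamma_{bab}\quad(a\ne b).$$

We call the $\Gamma_{abc}$ with three distinct indices *twist coefficients*. In the rest of this subsection $a,b,c$ are distinct.

The components of (2.3) are

$$D_ar_b=(r_a-r_b)h_{ab},\tag{3.5}$$

$$(r_b-r_c)\Gamma_{abc}=(r_c-r_a)\Gamma_{bca}.\tag{3.6}$$

Put $W_{0i}=W_{jk}=x_i$, symmetrically in the indices. By (2.3) and the Bianchi identity, the two-form $W_{ab}\theta^a\wedge\theta^b$ is covariantly closed. In components,

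$$D_cW_{ab}=(W_{cb}-W_{ab})h_{ca}+(W_{ca}-W_{ab})h_{cb},\tag{3.7}$$

$$(W_{ab}-W_{ac})\Gamma_{abc}=(W_{bc}-W_{ba})\Gamma_{bca}.\tag{3.8}$$

Cartan's second structure equation gives

$$\begin{aligned}K_{ab}={}&-\epsilon_a(D_ah_{ab}+h_{ab}^2)-\epsilon_b(D_bh_{ba}+h_{ba}^2)-\sum_{c\ne a,b}\epsilon_ch_{ca}h_{cb}\\&+\sum_{c\ne a,b}\epsilon_a\epsilon_b\epsilon_c\left(\Gamma_{bca}\Gamma_{cab}+\Gamma_{cab}\Gamma_{abc}-\Gamma_{abc}\Gamma_{bca}\right).\end{aligned}\tag{3.9}$$

If the twist coefficients occurring in $\nabla e_b$ vanish, the $e_c$-component of $R(e_a,e_c)e_b=0$ is

$$D_ah_{bc}=h_{ac}(h_{ba}-h_{bc}).\tag{3.10}$$

### 3.3 Propagation Equations

Define

$$b_i=\frac{x_j}{x_k}-\frac{x_k}{x_j},\qquad m_i=\frac{x_j}{x_k}+\frac{x_k}{x_j}.$$

Throughout, $D\ln F$ stands for $DF/F$.

*Along the flow.* With $h_i=h_{0i}$, equations (3.7) and (3.5) give

$$\begin{aligned}D_0x_i&=h_j(x_k-x_i)+h_k(x_j-x_i),\\ D_0y_i&=-h_j(y_i+y_k)-h_k(y_i+y_j).\end{aligned}\tag{3.11}$$

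Since $x_iy_i=w$ for each $i$,

$$-D_0\ln w=(2-b_j)h_j+(2+b_k)h_k,\qquad i=1,2,3.\tag{3.12}$$

The sum of these equations gives $D_0\ln w=-\frac43(h_1+h_2+h_3)$. Computing the derivative of $x_i/x_j=y_j/y_i$ from both lines of (3.11) and adding, we also find

$$2D_0\ln(x_i/x_j)=m_jh_j-m_ih_i.\tag{3.13}$$

*Across the flow.* With $f_a=h_{1a}$, the same equations give

$$\begin{aligned}D_1x_1&=f_2(x_2-x_1)+f_3(x_3-x_1),& D_1y_1&=f_2(y_2-y_1)+f_3(y_3-y_1),\\ D_1x_2&=f_0(x_3-x_2)+f_2(x_1-x_2),& D_1y_2&=-f_0(y_2+y_3)+f_2(y_1-y_2),\end{aligned}\tag{3.14}$$

together with the equations obtained by exchanging 2 and 3. Equating the three resulting expressions for $D_1\ln w$ yields

$$(m_3-2)f_2=(b_1-2)f_0,\qquad(m_2-2)f_3=-(b_1+2)f_0,\qquad D_1\ln w=-4f_0.\tag{3.15}$$

The equations along $e_2$ and $e_3$ follow by permuting the spatial indices.

## 4 Solutions

### 4.1 Local Classification

**Theorem 1.** *Let (2.3) and (2.5) hold, with $\alpha$ any constant, and suppose $w\ne0$ at a point. Then $\alpha\neq0$, and near that point*

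$$g=-dt^2+a(t)^2g_k,\qquad u=\partial_t,\qquad \frac{d^2(a^2)}{dt^2}=\frac R3a^2-2k,\tag{4.1}$$

*where $g_k$ has constant curvature $k$. Moreover $w=\alpha\mu/a^4$, where*

$$\mu=a^2(\dot a^2+k)-\tfrac1{12}Ra^4$$

*is a nonzero constant.*

*In particular, the solutions of (2.1), (2.2) with $\rho+p\ne0$ are locally exactly the metrics (4.1) with $\mu\ne0$ and $R\ne-6/l^2$. Their matter content is*

$$\kappa(\rho+p)=4\left(1+\frac{l^2R}6\right)\frac\mu{a^4},\qquad\kappa(\rho-3p)=R-4\Lambda.\tag{4.2}$$

*Proof.* Work in the region $w\ne0$. The points of type I form an open set, which is empty by Appendix B. The points of type D then form an open set, which is empty by Appendix A. Hence $x_i=\alpha\ne0$ and $y_i=y:=w/\alpha$.

We are now in the situation of [8], and the rest is short. Since $r_1=r_2=r_3$ and $r_i-r_0=4y\ne0$, equations (3.5) and (3.6) give

$$D_iy=0,\qquad\nabla_au_b=h(g_{ab}+u_au_b),\qquad h=-\tfrac14D_0\ln y.\tag{4.3}$$

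Thus $u_a=-\nabla_at$ locally, $y$ depends only on $t$, and the metric is a warped product with $a\propto|y|^{-1/4}$. Every spatial plane has sectional curvature $R/12+y$. By the Gauss equation the slices have constant curvature, and (3.3) becomes

$$\frac{\dot a^2+k}{a^2}=\frac R{12}+y,\qquad\frac{\ddot a}a=\frac R{12}-y.\tag{4.4}$$

These equations give (4.1) and $y=\mu/a^4$.

Conversely, (4.1) is conformally flat with constant scalar curvature $R$, so it satisfies (2.2). Equations (2.4) and (2.5) then reduce to (4.2). ∎

### 4.2 Absence of Stars

**Theorem 2.** *In a connected torsion-free perfect fluid solution, $\rho+p$ vanishes everywhere or nowhere. Furthermore, a region with $\rho+p\ne0$ cannot be joined to a vacuum region across a non-null hypersurface, if the metric is $C^1$, is smooth up to the hypersurface on each side, and satisfies (2.2) as a distribution.*

*Proof.* The function $w^2$ is continuous, being proportional to the square of the trace-free part of $T_{ab}$. Suppose the region $w\ne0$ has a boundary point. Then some geodesic $c(\tau)$ in this region has $y\to0$ at a finite value of its affine parameter.

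Put $E=-g(u,\dot c)$ and $\epsilon=g(\dot c,\dot c)$. By (4.3),

$$\frac{dE}{d\tau}=-h(E^2+\epsilon),\qquad\frac{d\ln|y|}{d\tau}=-4hE .$$

Hence $(E^2+\epsilon)|y|^{-1/2}$ is constant. By (4.4), so is $(h^2-R/12-y)|y|^{-1/2}$. Therefore $E$ and $h$ remain bounded as $y\to0$. But then $\ln|y|$ remains bounded, a contradiction.

At a junction with normal $n$, let $J_{abcd}$ be the jump of the curvature. Equation (2.2) says that the contraction of $J$ with $n$ vanishes. The Bianchi identity gives $J_{ab[cd}n_{e]}=0$, and contracting this with $n$ gives $g(n,n)J=0$. So the curvature is continuous, and by (2.1) so is $T_{ab}$. Thus $y\to0$ along a geodesic reaching the junction from the fluid side, which has just been excluded. ∎

## 5 Discussion

For $k=0$ and $R=4\Lambda>0$, the family (4.1) contains the solution $a^2\propto\sinh(\sqrt{4\Lambda/3}\,t)$ of [2]. Theorems 1 and 2 show that the RW family exhausts the torsion-free fluid solutions. The only other possibility is $\rho+p\equiv0$. Then $\rho$ is constant by (2.4), and one is left with the vacuum problem of [4,5,6] with a shifted $\Lambda$.

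The known condition (2.4) requires torsion only when $\rho-3p$ varies, and so says nothing about radiation. Theorem 1 is much more restrictive. In the full theory, consider a spinless perfect fluid with $\rho+p\ne0$. If it has shear, vorticity, acceleration, a spatial density gradient or Weyl curvature at a point, then the torsion cannot vanish on any neighbourhood of that point. Every nontrivial exact perturbation of the radiation era away from RW form therefore involves torsion. The same conclusions hold for the Lagrangians of section 2.2.

# Appendices

In both appendices we assume (2.3), (2.5) and $w\ne0$ on an open set of the stated Petrov type, and derive a contradiction. The open set may be shrunk whenever needed.

## A Type D Geometry

### A.1 Geometrical Quantities

Let $x_2=x_3\ne x_1$. Put $q=x_1/x_2\neq0,1$ and $y=y_1$, so that $y_2=y_3=qy$.

By (3.8), the only independent twist coefficients that can be nonzero are $\Gamma_{023},\Gamma_{123},\Gamma_{201},\Gamma_{301}$. The last two vanish by (3.6), since $r_1-r_0=4qy\ne0$.

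Equation (3.7) gives $D_2x_3=(x_1-x_2)h_{20}$ and $D_2x_2=(x_1-x_2)h_{21}$, so $h_{20}=h_{21}$. By (3.5), $D_2r_2=D_2r_3=0$. Since $R$ is constant,

$$0=D_2(r_0+r_1)=4y\,h_{20}.$$

Thus $h_{20}=h_{21}=0$, and likewise $h_{30}=h_{31}=0$. It follows that $e_0,e_1$ span an integrable distribution. We work on one of its integral surfaces.

From (3.12), (3.13) and (3.15),

$$h_2=h_3=:h,\qquad h_1=\gamma h,\qquad f_2=f_3=:f,\qquad f_0=\beta f,$$

where

$$\gamma=1+\frac{3(q^2-1)}{2q},\qquad\beta=-\frac{(q-1)^2}{2q}.$$

Define $s$ by $x_1-x_2=s^{-3}$, so that

$$x_1=\alpha+\tfrac23s^{-3},\qquad x_2=\alpha-\tfrac13s^{-3}.$$

A prime will denote $s\,d/ds$. Then $x_2'=(q-1)x_2$ and $q'=-(q-1)(q+2)$. Equations (3.11) and (3.14) become

$$D_0s=hs,\qquad D_1s=fs,\qquad D_0y=-2(q+1)hy,\qquad D_1y=2(q-1)fy.\tag{A.1}$$

### A.2 Field Equations

Equations (3.9) and (3.10) give

$$\begin{aligned}K_{02}&=D_0h+h^2-\beta f^2,\\K_{12}&=-D_1f-f^2+\gamma h^2,\\K_{01}&=D_0(\gamma h)+\gamma^2h^2-D_1(\beta f)-\beta^2f^2,\end{aligned}\tag{A.2}$$

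$$D_1h=(\gamma-1)hf,\qquad D_0f=(\beta-1)hf.\tag{A.3}$$

By (A.1), $D_0K_{23}=2h(K_{02}-K_{23})$ and $D_1K_{23}=2f(K_{12}-K_{23})$. Together with (A.2) and (A.3), these show that $s^2(K_{23}-h^2+f^2)$ is a constant $G$ on the surface. Thus

$$h^2-f^2=\lambda+x_1+y-G/s^2.\tag{A.4}$$

### A.3 Absence of Solutions

***Case 1: $hf\ne0$.*** Eliminating $D_0h$ and $D_1f$ from (A.2) gives

$$K_{01}-\gamma K_{02}-\beta K_{12}=Ah^2-Bf^2,\tag{A.5}$$

where

$$A=\gamma'+\gamma(\gamma-\beta-1)=\frac{q-1}{2q^2}(3q^3+q^2-7q-9),$$

$$B=\beta'+\beta(\beta-\gamma-1)=\frac{q-1}{2q^2}(3q^3+q^2-3q-1).$$

By (3.3), the left side of (A.5) is $2(q^2-1)y$ plus a function of $s$. Eliminating $f^2$ with (A.4), we obtain

$$4(q+2)h^2+(q+1)^3y=F(s)\tag{A.6}$$

for some function $F$. Apply $f^{-1}D_1$, use (A.1) and (A.3), and eliminate $(q+2)h^2$ with (A.6). The result is that

$$\frac3q(q-1)(q+1)^2(q^2+3q+1)\,y$$

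is a function of $s$ alone.

However, $s$ and $y$ are independent, since $D_0s\,D_1y-D_1s\,D_0y=4qhfsy\ne0$. The coefficient of $y$ must therefore vanish, and $q$ is constant. Then $q'=0$ forces $q=-2$, which is not a zero of that coefficient.

***Case 2: $h\equiv0$, $f\ne0$.*** Along an integral curve of $e_1$, (A.1) gives $y=Nx_2^2$ with $N\ne0$ constant. By (A.2) and (A.4),

$$\lambda+x_2-qy=\beta\,(\lambda+x_1+y-G/s^2).$$

Both sides are rational in $s$ and agree on an interval, so they agree identically. As $s\to0$ we have $q\to-2$ and $\beta\to9/4$, and the terms in $y$ dominate. This gives $2=9/4$.

***Case 3: $f\equiv0$, $h\ne0$.*** Along an integral curve of $e_0$ we have $y=Ns^{-4}x_2^{-2}$ and

$$\lambda+x_2+qy=\gamma\,(\lambda+x_1+y-G/s^2).$$

This is again a rational identity. As $s\to0$, the terms $x_1,x_2$ dominate and $\gamma\to-5/4$. This gives $1=5/2$.

***Case 4: $h\equiv f\equiv0$.*** Then (A.2) gives $0=K_{12}-K_{02}=2qy$.

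Each case is contradictory, and one of them holds on some open subset. Type D does not occur.

## B Type I Geometry

### B.1 Geometrical Quantities

Now the $x_i$ are distinct. Let $\sigma_1,\sigma_2,\sigma_3$ be their elementary symmetric polynomials.

*Twist coefficients.* For the indices 1, 2, 3, equation (3.8) reads

$$(x_3-x_2)\Gamma_{123}=(x_1-x_3)\Gamma_{231}=(x_2-x_1)\Gamma_{312}=:\tau_0 .$$

Then (3.6) gives $\tau_0/(x_2x_3)=\tau_0/(x_1x_3)$, so $\tau_0=0$. For the indices $0,j,k$,

$$(x_j-x_k)\Gamma_{0jk}=(x_i-x_j)\Gamma_{jk0}=(x_k-x_i)\Gamma_{k0j}=:\tau_i.\tag{B.1}$$

Here (3.6) gives $(y_k-y_j)\Gamma_{0jk}=(y_i+y_j)\Gamma_{jk0}$, that is,

$$\tau_i\,(x_i^2-\sigma_2)=0.\tag{B.2}$$

*Derivatives along $e_1$.* By (3.15), $f_2=Pf_0$ and $f_3=Qf_0$, with

$$P=\frac{x_1(x_2^2-x_3^2-2x_2x_3)}{x_3(x_1-x_2)^2},\qquad Q=\frac{x_1(x_3^2-x_2^2-2x_2x_3)}{x_2(x_1-x_3)^2}.$$

On functions of $x=(x_1,x_2,x_3)$ we therefore have $D_1=f_0V_1$, where the rational vector field $V_1$ is given by

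$$V_1x_1=P(x_2-x_1)+Q(x_3-x_1),$$

$$V_1\ln x_2=\frac{x_2(x_1+x_3)-x_3(3x_1+x_3)}{x_3(x_1-x_2)},\qquad V_1\ln x_3=\frac{x_3(x_1+x_2)-x_2(3x_1+x_2)}{x_2(x_1-x_3)}.\tag{B.3}$$

The fields $V_2,V_3$ are defined by permutation.

*Derivatives along $e_0$.* Equation (3.12) imposes two linear conditions on $(h_1,h_2,h_3)$. The cross product of their coefficient vectors has components

$$H_i=4+2(b_k-b_j)+3b_jb_k .$$

Where $H\ne0$ we have $h_i=\phi H_i$ for some function $\phi$. Then $D_0=\phi V_0$ on functions of $x$, with

$$V_0x_i=H_j(x_k-x_i)+H_k(x_j-x_i).\tag{B.4}$$

The functions $P,Q,H_i$ and $V_a\ln x_i$ are homogeneous of degree zero. We consider them also for complex $x$.

*Two special points.* Let $\zeta$ be a primitive cube root of unity. Let $\varphi,\bar\varphi$ be the roots of $\varphi^2+\varphi=1$, in either order. The points

$$\xi=(1,\zeta,\zeta^2),\qquad\chi=(1,\varphi,\bar\varphi)$$

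lie in the plane $\sigma_1=0$. Substitution gives

$$H_i=-5,\quad V_0x=15x\quad\text{at }\xi;\qquad P=Q=1,\quad V_1x=-3x\quad\text{at }\chi.\tag{B.5}$$

**Lemma 1.** *Let $x\in\mathbb C^3$ have nonzero entries.*

*(a) Suppose $(h_1,h_2,h_3)\ne0$ makes the three right sides of (3.12) equal, and makes the expression $D_0x$ in (3.11) a multiple of $x$. If $\sigma_1=0$, then two entries of $x$ coincide or $\sigma_2=0$. Whatever the value of $\sigma_1$, the entries cannot be real and distinct.*

*(b) Suppose $x$ has distinct entries. If $\sigma_1=0$ and $V_1x$ is a multiple of $x$, then $x\propto\chi$. If $V_1x=0$, then $x\propto(1,-2\pm\sqrt2,-2\mp\sqrt2)$.*

*Proof.* (a) We read (3.11)–(3.13) as algebraic relations, with $y_i=1/x_i$. The hypotheses give $D_0y=\nu y$ for some $\nu$. By (3.13), $m_ih_i$ is independent of $i$.

Suppose $\sigma_1=0$. From (3.11),

$$\nu(y_j+y_k-y_i)=-2h_i(y_j+y_k).$$

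Hence $h_i=-\frac\nu2(1+x_jx_k/x_i^2)$ and $\nu\ne0$. Using $x_jx_k=x_i^2+\sigma_2$, we get

$$m_ih_i=\frac\nu{2\sigma_3}\left(2\sigma_3+3\sigma_2x_i+\frac{2\sigma_2^2}{x_i}\right).$$

If $\sigma_2\ne0$, the three $x_i$ solve one quadratic equation, so two coincide.

Now let the entries be real and distinct. Then $\sigma_1=0$ would imply $\sigma_2<0$, which has just been excluded. So $\sigma_1\neq0$. The entries of $D_0x$ sum to zero, so $D_0x=0$. This makes $h_i(x_j-x_k)$ nonzero and independent of $i$. Thus $m_i=c(x_j-x_k)$ for some $c$. Dividing by $x_jx_k$ and summing over $i$ gives $\sum x_i^{-2}=0$, which is impossible.

(b) On $\sigma_1=0$, equation (B.3) gives

$$V_1\ln\frac{x_2}{x_3}=-\frac{x_1(x_2-x_3)(x_1^2+x_2x_3)}{x_2x_3(x_1-x_2)(x_1-x_3)},$$

which proves the first claim. If $V_1x=0$, both numerators in (B.3) vanish. Their difference gives $x_2+x_3=-4x_1$, and their sum then gives $(x_2-x_3)^2=8x_1^2$. ∎

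### B.2 Field Equations

For each nonempty open subset, consider the ideal of complex polynomial relations satisfied there by the functions $x_i,w,\Gamma_{abc}$. Polynomial rings are Noetherian, so we can choose an open set $U$ whose ideal is maximal among these. A polynomial in these functions then either vanishes on $U$ or is nonzero on a dense open subset of $U$.

In particular, the Zariski closure $Y\subset\mathbb C^3$ of $x(U)$ is irreducible. It lies in the plane

$$\Pi=\{\sigma_1=3\alpha\},$$

so it is a point, a curve or $\Pi$.

Call the index $a$ *active* if some $h_{ab}$ is not identically zero on $U$. If $a$ is inactive, then $D_ax=0$. If $a$ is active, differentiating the equations of $Y$ shows that $V_a$ is tangent to $Y$. For $a=0$ this presupposes $H\not\equiv0$ on $Y$, which we check where it is used.

Suppose all twist coefficients vanish and exactly one index $a$ is active. Then (3.9) gives $K_{bc}=-\epsilon_ah_{ab}h_{ac}$ for $b,c\ne a$. By symmetry take $a=0$ or $a=1$. With $\mathbf 1=(1,1,1)$, these three equations say that

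$$\mathbf K=\lambda\mathbf 1+x+wz\quad\text{is a multiple of }v,\tag{B.6}$$

where

| $a$ | $\mathbf K$ | $z$ | $v$ |
|---|---|---|---|
| 0 | $(K_{23},K_{31},K_{12})$ | $(1/x_1,1/x_2,1/x_3)$ | $(H_2H_3,H_3H_1,H_1H_2)$ |
| 1 | $(K_{23},K_{02},K_{03})$ | $(1/x_1,-1/x_2,-1/x_3)$ | $(PQ,P,Q)$ |

### B.3 Behaviour at Infinity

Let $Y$ be a curve. The $x_i$ are meromorphic functions on its compact Riemann surface, and at least one of them has a pole.

At a given point of this surface, let $\deg F$ be the pole order of $F$, counted as negative at a zero. At a pole of $x$, put $n=\max_i\deg x_i>0$, and let $x^*\ne0$ be the leading Laurent coefficient of the vector $x$. Since $\sigma_1$ is constant on $Y$, we have $\sigma_1(x^*)=0$.

If $V$ is a nonzero meromorphic vector field on the surface and $\deg F_0\ne0$, expansion in a local parameter gives

$$\frac{V\ln F}{V\ln F_0}\longrightarrow\frac{\deg F}{\deg F_0}.\tag{B.7}$$

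If $w$ is a rational function on $Y$, section 3.3 gives, for an active index,

$$V_1\ln w=-4,\qquad V_0\ln w=-\tfrac43(H_1+H_2+H_3).$$

**Lemma 2.** *Let $a\in\{0,1\}$ be active, with $V_a\not\equiv0$ on the curve $Y$. Every pole of $x$ appears in the table below, up to scaling of $x^*$ and a permutation of the spatial indices other than $a$. The last column applies when $w$ is rational on $Y$.*

| $a$ | $x^*$ | Behaviour | $\deg w$ |
|---|---|---|---|
| 1 | $(-2,1,1)$ | $Q\to4/9$ | $3n$ |
| 1 | $\chi$ | $Q\to1$ | $4n/3$ |
| 1 | $(1,-1,0)$ | $Q\to1$, $\ \deg x_3=0$, $\ V_1\ln x_3\to-2$ | $0$ |
| 0 | $\xi$ | $H_2/H_3\to1$ | $4n/3$ |
| 0 | $(1,-1,0)$ | $H_2/H_3\sim2x_3/(3x_2)$, $\ \deg x_3=2n/3$ | $2n/3$ |

*Proof for $a=1$.* Suppose the entries of $x^*$ are nonzero and $x_1^*\ne x_2^*,x_3^*$. Then $V_1$ is regular at $x^*$, and by (B.7) it is proportional to $x^*$ there. By Lemma 1(b), $x^*$ is $\chi$ or $(-2,1,1)$. At $\chi$ use (B.5). At $(-2,1,1)$ we have $P=Q=4/9$ and $V_1\ln x_i=-4/3$. This gives the first two rows.

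Up to exchange of 2 and 3, three points remain.

- At $(1,1,-2)$, equation (B.3) shows that $V_1\ln x_2\to\infty$ while $V_1\ln x_3$ stays finite. This contradicts $\deg x_2=\deg x_3=n$.
- At $(0,1,-1)$ we have $V_1\ln x_1\to-4$ and $V_1\ln x_2\to-2$. This gives $\deg x_1=2n$, which is impossible.
- At $(1,-1,0)$ we have $V_1\ln x_2\to\infty$, $V_1\ln x_3\to-2$ and $Q\to1$. This gives the third row.

*Proof for $a=0$.* Suppose the entries of $x^*$ are nonzero. By (B.7), the point $x^*$ and the leading Laurent coefficient of $H$ satisfy the hypotheses of Lemma 1(a). So $x^*$ is $\xi$ or $(-2,1,1)$, up to scale and permutation. At $\xi$, (B.5) gives the fourth row.

At $(-2,1,1)$ we have

$$b_2=-b_3=\tfrac32,\qquad m_2=m_3=-\tfrac52,\qquad H_2=H_3=7,\qquad V_0\ln x_1=-21 .$$

Put $\delta=x_2/x_3-1$, which tends to zero but is not identically zero. Up to terms $o(\delta)$,

$$b_1=2\delta,\qquad b_2+b_3=\tfrac52\delta,\qquad m_3-m_2=\tfrac32\delta,\qquad H_3-H_2=15\delta .$$

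By (3.13),

$$2V_0\ln(1+\delta)=m_3H_3-m_2H_2=-27\delta+o(\delta).$$

Then (B.7) gives $\deg\delta=9n/14>0$, contradicting $\delta\to0$.

Finally let $x^*=(1,-1,0)$, and put $L=x_2/x_3\to\infty$. Then $b_1\sim b_2\sim L$ and $b_3\to0$, so

$$H_1\sim-2L,\qquad H_2\sim2L,\qquad H_3\sim3L^2 .$$

It follows that $V_0\ln x_2\sim-6L^2$ and $V_0\ln x_3\sim V_0\ln w\sim-4L^2$. This gives the last row. ∎

### B.4 Absence of Solutions

***Case 1: $Y$ is a point.*** The index 0 is inactive by Lemma 1(a).

Suppose 1 is active. By Lemma 1(b), $x\propto(1,-2\pm\sqrt2,-2\mp\sqrt2)$. This condition singles out $x_1$ by its sign, so 2 and 3 are inactive. Also $\sigma_2<0$, so the twist coefficients vanish by (B.2).

Equation (B.6) gives $QK_{02}=PK_{03}$. By (3.15), $w$ is not constant, so the coefficients of $w$ must agree: $Q/x_2=P/x_3$. As $x_2x_3>0$, this gives $PQ\ge0$. But $V_1x=0$ implies

$$P(x_1-x_2)=x_2-x_3=-Q(x_1-x_3),$$

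so $PQ<0$, a contradiction.

Thus no index is active. The equation $x_i^2=\sigma_2$ holds for at most one $i$, since $x_i=-x_j$ implies $\sigma_2=-x_i^2$. So we may assume $\tau_2=\tau_3=0$. Substituting (B.1) into (3.9) gives $K_{01}=K_{12}=K_{13}=0$ and

$$(K_{23},K_{02},K_{03})=\nu\,(x_2-x_3,\;x_3-x_1,\;x_1-x_2)$$

for some real $\nu$. By (3.3), $2(\lambda+x_i)=\nu(x_j-x_k)$. Multiplying by $\lambda+x_i$ and summing gives $\sum(\lambda+x_i)^2=0$. The $x_i$ are then equal, a contradiction.

***Case 2: $Y$ is a curve.*** Some index is active. We first check that Lemma 2 applies to every active index.

For a spatial index, Lemma 1(b) shows that $V_a$ has only finitely many zeros in $\Pi$ with distinct nonzero entries. So $V_a\not\equiv0$ on $Y$.

If 0 is active, Lemma 1(a) shows that $D_0x\not\equiv0$ and that some ratio $x_i/x_j$ is nonconstant. At a pole of this ratio, one of the three entries has a degree different from both others. Two of the $b$'s then have poles, and so does the component of $H$ containing their product. Hence $H\not\equiv0$ and $V_0\not\equiv0$ on $Y$.

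Every $x^*$ in Lemma 2 is either real with $\sigma_2<0$, or has $\sigma_2=0$ and nonzero entries. So no $x_i^2-\sigma_2$ vanishes identically on $Y$. By (B.2), all twist coefficients vanish.

Two indices cannot both be active:

- For 0 and 1, the only common poles in the table are $(1,-1,0)$ and $(1,0,-1)$. The remaining entry of $x$ would need to have both degree $0$ and degree $2n/3$.
- For 1 and 2, the only common pole is $(1,-1,0)$, where $\deg x_3=0$. So $x_3$ has no poles and is constant. This contradicts $V_1\ln x_3\to-2$.

The other pairs follow by symmetry. Hence (B.6) holds.

If $v$ and $z$ were linearly dependent everywhere on $Y$, then $\lambda\mathbf 1+x$ would be a multiple of $z$. At a pole this would give $\pm(x_1^*)^2=(x_2^*)^2=(x_3^*)^2$, which is incompatible with $\sigma_1(x^*)=0$. So (B.6) can be solved for $w$ by Cramer's rule. Thus $w$ is rational on $Y$, and the last column of Lemma 2 applies.

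For $a=1$, equation (B.6) requires

$$\frac{\lambda+x_1+w/x_1}{\lambda+x_2-w/x_2}=Q .$$

In the first three rows of the table, the left side tends to $1/2$, $1/\varphi$ and $-1$. The right side tends to $4/9$, $1$ and $1$.

For $a=0$, it requires

$$\frac{\lambda+x_3+w/x_3}{\lambda+x_2+w/x_2}=\frac{H_2}{H_3}.$$

In the fourth row the two sides tend to $\zeta$ and $1$. In the fifth they are asymptotic to $x_3/x_2$ and $2x_3/(3x_2)$.

So $x$ has no pole, which is impossible on a curve.

***Case 3: $Y=\Pi$.*** The twist coefficients vanish by (B.2). Any homogeneous rational relation valid on $\Pi$ also holds at each point of $\sigma_1=0$ where it is regular. Indeed, either $\Pi$ is that plane, or the cone over $\Pi$ is dense in $\mathbb C^3$. We can therefore test relations at $\xi$ and $\chi$. In particular, $H\not\equiv0$ on $\Pi$.

Suppose 0 and 1 are active. Equation (3.10) gives

$$D_0(Pf_0)=h_2f_0(1-P),\qquad D_0(Qf_0)=h_3f_0(1-Q).$$

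Eliminating $D_0f_0$, we get

$$Q\,V_0P-P\,V_0Q=H_2Q(1-P)-H_3P(1-Q).$$

At $\xi$ the left side vanishes, because $V_0$ is radial there and $P,Q$ have degree zero. The right side equals $-5(Q-P)=-\frac{10}3(\zeta^2-\zeta)\ne0$, a contradiction.

Suppose 1 and 2 are active. Write $h_{21}=\tilde Ph_{20}$ and $h_{23}=\tilde Qh_{20}$, where $\tilde P,\tilde Q$ are obtained from $P,Q$ by exchanging $x_1$ and $x_2$. Equation (3.10), applied to $D_1h_{20}$ and $D_1h_{23}$, gives

$$V_1\tilde Q=Q(\tilde P-\tilde Q)-\tilde Q(\tilde P-1).$$

At $\chi$ this reads $0=\tilde P(1-\tilde Q)$. But there $\tilde P=-\varphi^{-3}$ and $\tilde Q=3/5$, a contradiction.

So exactly one index is active, and (B.6) gives

$$\det(v,z,x)+\lambda\det(v,z,\mathbf 1)=0\qquad\text{on }\Pi .$$

If $\alpha\ne0$, replace $\lambda$ by $\lambda\sigma_1/(3\alpha)$ to make this relation homogeneous. If $\alpha=0$, the test points already lie in $\Pi$. Evaluate at $\xi$ for $a=0$ and at $\chi$ for $a=1$. In both cases $v$ is a nonzero multiple of $\mathbf 1$, and

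$$x=(1,t,t'),\qquad z=(1,t',t),\qquad t+t'=-1,\qquad t\ne t' .$$

The relation becomes $0=\det(\mathbf 1,z,x)=3(t-t')$, a contradiction.

Type I does not occur. This completes the proof of Theorem 1.

## References

[1] P. K. Townsend, Phys. Rev. D 15 (1977) 2795; S. W. MacDowell and F. Mansouri, Phys. Rev. Lett. 38 (1977) 739. For earlier work see the references in [3].

[2] T. Verwimp, *Anti-de Sitter gauge theory for gravity*, arXiv:1006.1614.

[3] C.-G. Huang, H.-Q. Zhang and H.-Y. Guo, *Cosmological solutions with torsion in a model of de Sitter gauge theory of gravity*, arXiv:0801.0905.

[4] G. Debney, E. E. Fairchild and S. T. C. Siklos, Gen. Rel. Grav. 9 (1978) 879; Yu. N. Obukhov, V. N. Ponomariev and V. V. Zhytnikov, Gen. Rel. Grav. 21 (1989) 1107.

[5] C.-G. Huang and M.-S. Ma, *On torsion-free vacuum solutions of the model of de Sitter gauge theory of gravity (II)*, arXiv:0906.2622.

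[6] Yu. N. Obukhov, *Poincaré gauge gravity: An overview*, arXiv:1805.07385.

[7] J.-A. Lu and C.-G. Huang, arXiv:1301.5796 and arXiv:1305.6712.

[8] B. S. Guilfoyle and B. C. Nolan, *Yang's gravitational theory*, arXiv:gr-qc/9801023.

[9] A. Derdzinski, *Harmonic curvature in dimension four*, arXiv:2401.00585.

[10] G. Stephenson, Nuovo Cimento 9 (1958) 263; C. N. Yang, Phys. Rev. Lett. 33 (1974) 445.

[11] J.-P. Bourguignon, Invent. Math. 63 (1981) 263.
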